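\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Ximin}{\Xi_{\mathrm{min}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoreme}{Th\'eor\`eme}

\title{Decimation and substitution for the Robinson tiling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
G\"ahler, Julien and Savinien showed that the unique minimal subshift of the
Robinson tilings is conjugate to the subshift of a primitive $2\times2$
substitution. We give a short proof which needs no list of substitution rules
and no computer. Deleting every other row and column of a supercross leaves a
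smaller supercross, and the substitution is the inverse of this operation.
As an application, we recover the cohomology groups by hand.

\medskip\noindent
\textbf{R\'esum\'e. D\'ecimation et substitution pour les pavages de Robinson.}
Nous red\'emontrons bri\`evement, sans ordinateur, que le sous-d\'ecalage minimal de
Robinson est conjugu\'e \`a celui d'une substitution primitive, et nous
retrouvons sa cohomologie.
\end{abstract}

\section*{Version fran\c{c}aise abr\'eg\'ee}

Cette note donne une preuve directe du r\'esultat suivant de~\cite{GJS12}.

\begin{theoreme}
L'unique sous-d\'ecalage minimal de l'espace de Robinson est topologiquement
conjugu\'e au sous-d\'ecalage d'une substitution primitive de taille $2\times2$.
\end{theoreme}

Un super-carrefour priv\'e de ses lignes et colonnes impaires est encore un
super-carrefour. Pour restituer les tuiles supprim\'ees au voisinage d'une
tuile conserv\'ee, il suffit de conna\^{\i}tre celle-ci et la parit\'e de sa
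nouvelle position. Cela d\'efinit une substitution dont chaque it\'er\'e est
compris entre deux super-carrefours. Elle est donc primitive, et l'effacement
des parit\'es fournit la conjugaison.

\section{Introduction}\label{sec:intro}

Robinson's aperiodic tiles~\cite{Rob71} are squares decorated with arrows;
pictures can be found in~\cite{JM97,GJS12}. Each side of a tile is crossed by
a single or a double arrow, which we record as a \emph{label} $(d,s)$. The sign
$d$ is the direction of the arrow, positive to the right or upwards. A single
arrow has $s=0$. A double arrow has $s=\pm1$, its off-centre line being
displaced in the direction $-s$. Write $W(t),E(t),S(t),N(t)$ for the labels on
the four sides of a tile $t$. The set $\A$ of Robinson tiles is invariant under
the symmetries of the square, and consists of:
\begin{itemize}
\item four \emph{crosses} $C(a,b)$, with $a,b=\pm1$. This tile is said to
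\emph{face} the direction $(a,b)$. It emits an arrow through each side. The
horizontal arrow of direction $a$ has $s=b$, the vertical arrow of direction
$b$ has $s=a$, and the other two are single;
\item twelve \emph{horizontal arms} $H(\lambda,k)$, where $\lambda=(d,s)$ is a
label and $k\in\{0,1\}$, with $W=E=\lambda$, $S=(+,-kd)$ and $N=(-,-kd)$;
\item twelve \emph{vertical arms} $V(\lambda,k)$, with $S=N=\lambda$,
$W=(+,-kd)$ and $E=(-,-kd)$.
\end{itemize}
The following consequence will be used repeatedly, as will its analogue for
vertical arms.
\begin{itemize}
\item[(A)] A tile which receives arrows from above and from below is a
horizontal arm. It has $W=E$, and it is determined by its labels $W$ and $N$.
\end{itemize}
A patch is \emph{admissible} if adjacent tiles give the same label to their
common side. The Robinson space $\Xi\subset\A^{\Z^2}$ consists of the
admissible configurations in which some coset of $2\Z^2$ is filled with crosses.

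A \emph{$0$-supercross} is a cross. An \emph{$(n+1)$-supercross} is an
admissible square patch of side $2^{n+2}-1$, with a cross at its centre and, in
its four corners, $n$-supercrosses facing the centre. By convention, it faces
the same direction as its central cross. Our starting point, as
in~\cite{GJS12}, is Robinson's hierarchy:
\begin{itemize}
\item[(R1)] for each $n$, exactly one $n$-supercross faces each of the four
directions;
\item[(R2)] every $x\in\Xi$ contains supercrosses of all orders.
\end{itemize}
For completeness, these classical facts are proved in
Appendix~\ref{app:hierarchy}. By (R1), a supercross contains every supercross
of smaller order.

Unless stated otherwise, an $n$-supercross is placed on the square
$Q_n=\{1,\dots,2^{n+1}-1\}^2$. Unfolding the definition gives:
\begin{itemize}
\item[(P)] for $m\le n$, each square $2^{m+1}p+Q_m$ contained in $Q_n$
($p\in\Z^2$) carries an $m$-supercross. In particular, the tile at $2p+(1,1)$
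is a cross. If $n\ge1$, this cross is a corner of a $1$-supercross and faces
$((-1)^{p_1},(-1)^{p_2})$.
\end{itemize}

\begin{proposition}\label{prop:min}
Let $\Ximin$ be the set of configurations all of whose finite patches occur in
supercrosses. Then $\Ximin$ is the only minimal subshift of $\Xi$.
\end{proposition}

\begin{proof}
It is a subshift, non-empty by (R1) and compactness, and contained in $\Xi$
by~(P). By (R1) and (R2), it lies in the orbit closure of every $x\in\Xi$.
\end{proof}

G\"ahler, Julien and Savinien~\cite{GJS12} proved that $\Ximin$ is conjugate to
the subshift of a primitive substitution. Their substitution has $208$ tiles,
and both primitivity and conjugacy were checked by computer.
G\"ahler~\cite{Gah12} then presented an overlapping substitution on $56$ tiles,
due to Joan Taylor. Moutot and Petit-Jean~\cite{MP21} drew a $2\times2$ rule
which acts directly on Robinson tiles with a background marking. In these
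constructions the rule comes first. To deduce the theorem, one has to check that
it is primitive and that it produces the right tilings.

We prove the same theorem (Theorem~\ref{thm:main}) by going in the opposite
direction. We shrink supercrosses, and define the substitution as the inverse
operation. Its iterates are then pieces of supercrosses by definition, so that
neither check is needed.

\section{A substitution}\label{sec:subst}

A \emph{substitution} $\omega$ on a finite alphabet $\B$ sends each letter to a
$2\times2$ block of letters. Its subshift $\Xi_\omega\subset\B^{\Z^2}$ consists
of the configurations each of whose finite patches occurs in some
$\omega^m(\ell)$, $\ell\in\B$. It is non-empty by compactness. The substitution is
\emph{primitive} if, for some $m$, every $\omega^m(\ell)$ contains every letter.

\begin{lemma}[Decimation]\label{lem:dec}
Let $K$ be an $(n+1)$-supercross. Then $K'(p)=K(2p)$, $p\in Q_n$, is the
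$n$-supercross facing the same direction as $K$.
\end{lemma}

\begin{proof}
By (P), a tile of $K$ in an even row and an odd column has crosses above and
below it. By (A) it has $W=E$, so its left and right neighbours match once it is
deleted. The same holds in the even columns, hence $K'$ is admissible. It has
the same central cross as $K$, which settles the case $n=0$. For $n\ge1$, the
four corners of $K$ become, by induction, $(n-1)$-supercrosses facing the centre.
\end{proof}

\emph{Mark} each tile of each supercross with its position modulo $2$. The
smaller supercrosses in (P) are shifted by even vectors, so they inherit their
own marking. Let $\B\subset\A\times\{0,1\}^2$ be the set of marked tiles which
occur in this way.

Let $\ell=(t,i,j)\in\B$ occur at the position $p$ of an $n$-supercross, and let
$K$ be the $(n+1)$-supercross facing the same direction. Define
\[
 \omega(\ell)=\text{the marked patch of $K$ on } 2p+\{0,1\}^2 .
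\]
This block depends only on $\ell$. Indeed, its lower left tile is $t$ by
Lemma~\ref{lem:dec}. Its upper right tile is $C((-1)^i,(-1)^j)$ by (P). Each of the
two remaining tiles lies between two crosses of $K$, so by (A) it is determined
by the sides it shares with the first two. Finally, the marks are the positions
within the block.

\begin{proposition}\label{prop:subst}
The substitution $\omega$ is primitive. A patch occurs in some $\omega^m(\ell)$
if and only if it occurs in a marked supercross.
\end{proposition}

\begin{proof}
With $\ell$, $p$ and $n$ as above, iterating the definition shows that
$\omega^m(\ell)$ is the patch of a marked $(n+m)$-supercross on
$2^mp+\{0,\dots,2^m-1\}^2$. For $m\ge1$, this square contains $2^mp+Q_{m-1}$,
which carries an $(m-1)$-supercross by (P). Thus $\omega^m(\ell)$ is contained in
a marked supercross, and contains every marked supercross of order at most
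$m-2$. As $\B$ is finite, both claims follow.
\end{proof}

\section{A local derivation}\label{sec:conj}

Let $\psi\colon\B^{\Z^2}\to\A^{\Z^2}$ be the map which erases the marks. It is
continuous and commutes with the shift.

\begin{theorem}\label{thm:main}
The map $\psi$ is a topological conjugacy from the subshift $\Xi_\omega$ of the
primitive $2\times2$ substitution $\omega$ onto $\Ximin$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:subst}, $\psi(\Xi_\omega)$ is a non-empty subshift of
$\Ximin$, so it equals $\Ximin$. By compactness, it remains to prove injectivity.

In an element of $\Xi_\omega$, the tiles marked $(1,1)$ are crosses. They fill a
coset of $2\Z^2$, and this coset determines all the marks. A tiling with two
preimages would therefore have two cosets filled with crosses. If these cosets
differ by $(1,0)$ or $(0,1)$, two crosses are adjacent. If they differ by
$(1,1)$, some tile is surrounded by four crosses. Both cases are impossible,
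since a cross receives no arrow and every tile emits at least one.
\end{proof}

\section{Applications}\label{sec:appl}

The proof above did not require a formula for $\omega$, but it provides one.
The bottom arrow of $C((-1)^i,(-1)^j)$ is double exactly when $j=1$, and its left
arrow exactly when $i=1$. Hence
\begin{equation}\label{eq:omega}
 \omega(t,i,j)=
 {\renewcommand{\arraystretch}{1.4}
 \begin{array}{|c|c|}\hline
  V(N(t),i) & C((-1)^i,(-1)^j)\\ \hline
  t & H(E(t),j)\\ \hline
 \end{array}}\;,
\end{equation}
each tile being marked with its position in the block.

By (P) and (A), the marks $(1,1)$, $(1,0)$ and $(0,1)$ occur only on crosses,
horizontal arms and vertical arms respectively. There is no other restriction.
In a $2$-supercross, each of the six labels occurs between two tiles of an odd
row. So~\eqref{eq:omega} produces all $H(\lambda,1)$ with mark $(1,0)$, and from
these all $H(\lambda,0)$. The same goes for vertical arms, and one more step
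puts the mark $(0,0)$ on every tile. Thus $\B$ has $4+12+12+28=56$ letters.
They are Robinson's own tiles with parity markings~\cite{Rob71}.

Let $\Omega$ be the suspension of the $\Z^2$-action on $\Ximin$. Its cohomology
was found by computer in~\cite{GJS12}. Formula~\eqref{eq:omega} allows us to
carry out the method of Anderson and Putnam~\cite{AP98} by hand, which we do in
Appendix~\ref{app:cohomology}.

\begin{theorem}[\cite{GJS12}]\label{thm:cohomology}
The integral \v{C}ech cohomology of $\Omega$ is
\[
 \check H^0=\Z,\qquad \check H^1\cong\Z[1/2]^2\oplus\Z,\qquad
 \check H^2\cong\Z[1/4]\oplus\Z[1/2]^{10}\oplus\Z^8\oplus\Z/4\Z .
\]
\end{theorem}

We claim no novelty for the rule~\eqref{eq:omega} itself. It has the same form
as that of Moutot and Petit-Jean~\cite{MP21}, who keep the old tile in the
opposite corner. It also expresses the same self-similarity about tile centres
as Taylor's rule~\cite{Gah12}. Decimation is a standard tool for automatic
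sequences, which Salon~\cite{Sal89} related to Robinson tilings, and
Fletcher~\cite{Fle12} obtains a Robinson pattern by interlacing periodic arrays.
The contribution of this note is the argument of
Sections~\ref{sec:subst} and~\ref{sec:conj}, together with the computation by hand.

\appendix

\section{Complements}

\subsection{Robinson's hierarchy}\label{app:hierarchy}

The facts (R1) and (R2) are due to Robinson, and we prove them along the usual
lines~\cite{Rob71,JM97}.

\begin{proof}[Proof of (R1)]
We prove (R1) by induction, together with the following property, which is
clear for crosses.
\begin{itemize}
\item[(B)] All arrows on the boundary of a supercross point outwards. In the
middle of each side, the label is that of the corresponding side of the central
cross. The other boundary arrows are single.
\end{itemize}
Place a cross and four $n$-supercrosses facing it, and consider the half of the
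middle row into which the cross emits $\lambda=(d,s)$. By (B) and (A), it has
to consist of arms $H(\lambda,k)$. The arrows arriving from above and below are
single, except between the centres of the two adjacent supercrosses, where
their labels are $(\pm,-d)$. So there is exactly one way to fill it: $k=1$ at
that place and $k=0$ elsewhere. The middle column is filled in the same way.
Property (B) persists, because the four corners face inwards.
\end{proof}

\begin{proof}[Proof of (R2)]
Centre the tiles at the points of $\Z^2$. The \emph{frame} of an $n$-supercross
is the closed square of side $2^{n+1}$ with the same centre. We show by induction
that $x\in\Xi$ contains a family of $n$-supercrosses whose frames tile the
plane. For $n=0$, take a coset of crosses.

Let $K$ belong to such a family. By symmetry, assume that it is centred at the
origin and faces $(+,+)$, and put $L=2^n$. By (B), the tiles at $(L,y)$ with
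$|y|<L$ receive an arrow from the left. If one of them emits an arrow upwards,
it is a vertical arm pointing up, so the tile below it emits upwards too. But
the tile at $(L,0)$ has $W=(+,+)$, so it is not an arm pointing up. Hence the
tile at $(L,L-1)$ does not emit upwards, that is, the tile at $(L,L)$ emits
downwards. By symmetry it also emits to the left. An arm emits through only one
side, so this tile is a cross.

By (B), the cross at $(L,L)$ cannot lie on a side of a frame, except at a corner.
Four frames therefore have a corner there. By (A), their supercrosses are
separated by arms, and the two lateral labels of an arm have the same $s$.
By (B), the supercross to the right of $K$ then faces $(-,+)$, the one above $K$
faces $(+,-)$, and the fourth faces $(-,-)$. So the four are the corners of an
$(n+1)$-supercross. Each member of the family faces just one corner of its
frame, so these groups of four partition the family, and the new frames tile
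the plane.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:cohomology}}\label{app:cohomology}

This computation is not used in the proof of Theorem~\ref{thm:main}.

\paragraph{The approximant.}
View $\Omega$ as the space of tilings $x-z$, with $x\in\Xi_\omega$ and $z\in\R^2$,
the tile $x_p$ being centred at $p$. Let $\omega(x)$ carry $\omega(x_p)$ on
$2p+\{0,1\}^2$, and put $F(x-z)=\omega(x)-2z$. The map $F$ is onto by minimality.
It is one-to-one, because the marks locate the blocks and $\omega(\ell)$
determines $\ell$. So it is a homeomorphism.

Let $\Gamma$ be the complex with one square for each letter $(t,i,j)$, whose
right, left, top and bottom sides are edges named
\[
 E(t)_{ij},\qquad W(t)_{1-i,j},\qquad N(t)^{ij},\qquad S(t)^{i,1-j}.
\]
Edges with the same name are identified. There is one vertex for each mark,
which is the upper right corner of the squares with that mark. The position of
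the origin defines a continuous surjection $\pi\colon\Omega\to\Gamma$.

Following Taylor and G\"ahler~\cite{Gah12}, consider the $3\times3$ patch of
$\omega(x)$ centred at $2p$. By~\eqref{eq:omega}, it depends only on $x_p$. Each
of its outer rows and columns depends only on the corresponding edge of $\Gamma$,
and each corner only on the corresponding vertex. So
$f_\tau(\pi(T))=\pi(F(T)-(\tau,\tau))$ defines a homotopy of self-maps of $\Gamma$
for $0\le\tau\le1/2$, and $f_{1/2}$ is the cellular map given by $\omega$.
Moreover, $\pi(T)$ determines $F(T)$ at distance less than $1/2$ from the origin,
and hence $F^n(T)$ at distance less than $2^{n-2}$. Therefore
$T\mapsto(\pi F^{-n}T)_{n\ge0}$ is a homeomorphism from $\Omega$ onto
$\varprojlim(\Gamma,f_0)$, and
$\check H^*(\Omega)=\varinjlim(H^*(\Gamma),\omega^*)$.

\paragraph{Degree one.}
Let $C_*$ be the cellular chain complex of $\Gamma$, and $M=C_1/\partial C_2$.
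The group $M$ is generated by the edges, with the relations
\[
 E(t)_{ij}-W(t)_{1-i,j}=N(t)^{ij}-S(t)^{i,1-j},\qquad (t,i,j)\in\B .
\]
The relations for the marks $(1,0)$ and $(0,1)$ say that
\[
 \alpha=\lambda_{10}-\lambda_{00}=(-,s)^{10}-(+,s)^{11},\qquad
 \beta=\lambda^{01}-\lambda^{00}=(-,s)_{01}-(+,s)_{11}
\]
for all $\lambda$ and $s$, with fixed classes $\alpha$ and $\beta$. Put
$\rho=\beta-\alpha$. The arms marked $(0,0)$ give
\[
 (-,s)^{00}-(+,s)^{00}=\rho=(+,s)_{00}-(-,s)_{00}\qquad\text{for all }s.
\]
Put $u_b=(+,b)_{11}-(+,0)_{11}$ and $w_a=(+,a)^{11}-(+,0)^{11}$, and define
$u'_b,w'_a$ likewise with $00$ in place of $11$. The crosses marked $(1,1)$ and
$(0,0)$ give, respectively,
\[
 a\,u_b-b\,w_a=\rho,\qquad a\,u'_b-b\,w'_a=-3\rho\qquad(a,b=\pm1).
\]
In the first system, three equations eliminate $u_-$, $w_+$ and $w_-$, and the
sum of all four is $4\rho=0$. The second system eliminates $u'_-$, $w'_+$ and
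$w'_-$, and adds only $12\rho=0$. So $M=\Z^7\oplus\Z/4\Z$, with torsion generator
$\rho$ and free generators
\[
 u'_+,\quad u_+,\quad \alpha,\quad (+,0)_{00},\quad (+,0)_{11},\quad
 (+,0)^{00},\quad (+,0)^{11}.
\]

By~\eqref{eq:omega}, $\omega$ sends $\lambda_{ij}$ to
$\lambda_{10}+(+,(1-i)(-1)^j)_{11}$, and acts symmetrically on $\lambda^{ij}$. Hence
\[
 \alpha\mapsto-u_+,\qquad \beta\mapsto-w_+,\qquad
 \rho\mapsto u_+-w_+=\rho,\qquad u_+\mapsto u'_+\mapsto u'_+ .
\]
Modulo these classes, $(+,0)_{00}$ and $(+,0)_{11}$ are both sent to their sum,
and so are $(+,0)^{00}$ and $(+,0)^{11}$. The non-zero eigenvalues on $M\otimes\Q$
are thus $2,2,1$. The group $M/H_1(\Gamma)\cong\partial C_1$ is free, and
$\omega$ kills it because all vertices have the same image. So $H_1(\Gamma)$ also
has non-zero eigenvalues $2,2,1$, and its torsion is $\Z/4\Z$, fixed by $\omega$.

\paragraph{Degree two.}
We count fixed cells, reversing the zeta function computation of~\cite{Gah12}.
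For $m\ge1$, the trace of $\omega^m$ on $C_2$ is the number of pairs $(\ell,q)$
such that $\omega^m(\ell)$ has the letter $\ell$ at the position $q$. The mark of
such an $\ell$ must be $q\bmod2$. By (P) and~\eqref{eq:omega}, the patch
$\omega^m(t,i,j)$ consists of:
\begin{itemize}
\item a supercross on $Q_{m-1}$, which depends only on $(i,j)$;
\item a bottom row of arms carrying $E(t)$ and a left column of arms carrying
$N(t)$, each determined by that label and the supercross;
\item the tile $t$ at the origin.
\end{itemize}
For a position $q$ of these three kinds, there are respectively $1$, $6$ and $28$
solutions $\ell$. Similarly, the first edge of $\omega^m(\lambda_{ij})$ is
$\lambda_{10}$, and the others depend only on $(i,j)$. Hence
\[
 \operatorname{tr}(\omega^m|C_2)=(2^m-1)^2+12(2^m-1)+28,\qquad
 \operatorname{tr}(\omega^m|C_1)=2\,(2^m-1+6).
\]
The exact sequence $0\to H_2(\Gamma)\to C_2\to C_1\to M\to0$ now gives
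$\operatorname{tr}(\omega^m|H_2(\Gamma))=4^m+10\cdot2^m+8$ for all $m\ge1$. So the
non-zero eigenvalues on $H_2(\Gamma)$ are $4$, $2$ and $1$, with multiplicities
$1$, $10$ and $8$.

\paragraph{The limit.}
By universal coefficients, $H^k(\Gamma)$ has the same eigenvalues as
$H_k(\Gamma)$. The only torsion is a subgroup $\Z/4\Z$ of $H^2(\Gamma)$, fixed
by $\omega^*$. Modulo torsion, triangularise $\omega^*$ over $\Z$, with the
eigenvalues in the order $0,4,2,1$. The direct limit is then built from its
torsion by successive extensions, with one quotient $\Z[1/e]$ for each non-zero
eigenvalue $e$. These extensions split, since $\Z$ is free and
$\operatorname{Ext}(\Z[1/2],G)=0$ for $G=\Z/4\Z$ and for $G=\Z[1/2]=\Z[1/4]$.
This gives $\check H^1$ and $\check H^2$. Finally, $\check H^0=\Z$ because $\Omega$
is connected. \qed

\begin{thebibliography}{9}

\bibitem{AP98}
J.~E.~Anderson, I.~F.~Putnam, Topological invariants for substitution tilings and
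their associated $C^*$-algebras, Ergodic Theory Dynam. Systems 18 (1998) 509--537.

\bibitem{Fle12}
D.~Fletcher, Construction of fixed points of certain substitution systems by
interlacing arrays in 1 and 2 dimensions, arXiv:1202.6636 (2012).

\bibitem{Gah12}
F.~G\"ahler, Substitution rules and topological properties of the Robinson
tilings, arXiv:1210.6468 (2012).

\bibitem{GJS12}
F.~G\"ahler, A.~Julien, J.~Savinien, Combinatorics and topology of the Robinson
tiling, C.~R. Math. Acad. Sci. Paris 350 (2012) 627--631; with appendix,
arXiv:1203.1387.

\bibitem{JM97}
A.~Johnson, K.~Madden, Putting the pieces together: understanding Robinson's
nonperiodic tilings, College Math. J. 28 (1997) 172--181.

\bibitem{MP21}
E.~Moutot, C.~Petit-Jean, Pattern complexity of aperiodic substitutive subshifts,
arXiv:2105.00784 (2021).

\bibitem{Rob71}
R.~M.~Robinson, Undecidability and nonperiodicity for tilings of the plane,
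Invent. Math. 12 (1971) 177--209.

\bibitem{Sal89}
O.~Salon, Quelles tuiles! (Pavages ap\'eriodiques du plan et automates
bidimensionnels), S\'em. Th\'eor. Nombres Bordeaux (2) 1 (1989) 1--26.

\end{thebibliography}

\end{document}
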